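\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand\ex{\ensuremath{\mathrm{ex}}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cH{{\mathcal H}}
\newcommand\cP{{\mathcal P}}

\title{The Tur\'an number of expansions of graphs\\ with small chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $r$-uniform expansion $G^+$ of a graph $G$ is obtained by adding $r-2$ new vertices to each edge. If $\sigma(G)$ is the smallest size of a set that meets each hyperedge of $G^+$ exactly once, then $\ex_r(n,G^+)\ge(\sigma(G)-1+o(1))\binom{n}{r-1}$. Mubayi and Verstra\"ete asked when this bound is asymptotically sharp. Another lower bound is the largest number of $r$-cliques in an $n$-vertex $G$-free graph.

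We prove that for $r\ge\chi(G)+2$ the sum of these two lower bounds is an upper bound. This answers the question for every such pair $(G,r)$, unless the two bounds have the same order of magnitude. We show that the statement fails for $r=\chi(G)+1$, and that it becomes true if we allow one more kind of construction, built from pairs of twins. As applications, we determine the asymptotics for $K_{d,t}$ with $d<\binom r2$, for graphs of bounded degree when $r$ is large in terms of the degree, and for the cube in every uniformity $r\ge3$.
\end{abstract}

\section{Introduction}

Given a graph $G$ and an integer $r\ge3$, the \textit{expansion} $G^+$ is the $r$-uniform hypergraph obtained by adding $r-2$ new vertices to each edge of $G$, with disjoint sets added to distinct edges. We denote by $\ex_r(n,G^+)$ the largest number of hyperedges in an $r$-uniform $n$-vertex $G^+$-free hypergraph. Throughout, $G$ and $r$ are fixed, and $G$ has at least one edge and no isolated vertices.

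If $r<\chi(G)$, then the asymptotics of $\ex_r(n,G^+)$ follow from a theorem of Mubayi \cite{mub}. For larger $r$ there are two standard lower bounds. A \textit{crosscut} is a set of vertices that meets each hyperedge exactly once \cite{ff}. The smallest crosscut of $G^+$ has size
\[\sigma(G)=\min\{|I|+|E(G-I)| : I \text{ is an independent set of } G\}.\]
The $r$-sets with exactly one vertex in a fixed set of size $\sigma(G)-1$ form a $G^+$-free hypergraph, hence
\begin{equation}\label{cross}
\ex_r(n,G^+)\ge(\sigma(G)-1+o(1))\binom{n}{r-1}.
\end{equation}
The $r$-cliques of a $G$-free graph also form a $G^+$-free hypergraph. Thus $\ex_r(n,G^+)\ge\ex(n,K_r,G)$, where $\ex(n,K_r,G)$ is the largest number of copies of $K_r$ in an $n$-vertex $G$-free graph.

In their survey, Mubayi and Verstra\"ete \cite{mv} ask when the crosscut bound (\ref{cross}) is asymptotically sharp, and they describe this as one of the main open problems of the area. A central result is the following.

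\begin{thm}[F\"uredi \cite{fur} for $r\ge4$; Kostochka, Mubayi and Verstra\"ete \cite{kmv2} for $r=3$]\label{forest}
If $G$ is a forest, then equality holds in (\ref{cross}).
\end{thm}

Equality is also known for cycles \cite{fj1,kmv1}, and for $r=3$ when $\sigma(G)=2$ \cite{kmv2}. F\"uredi and Jiang \cite{fj2} proved it for a large class of subhypergraphs of hypertrees, which includes the expansions of the graphs of treewidth at most $r-3$. Keller and Lifshitz \cite{kl} treated the case where $r$ is large in terms of $G$. For arbitrary $G$ and $r$, the following bound is known.

\begin{thm}[Gerbner \cite{gerb2}]\label{order}
$\ex_r(n,G^+)\le\ex(n,K_r,G)+O(n^{r-1})$.
\end{thm}

We show that for $r\ge\chi(G)+2$, the second term can be replaced by the crosscut bound.

\begin{thm}\label{main}
If $r\ge\chi(G)+2$, then
\[\ex_r(n,G^+)\le(\sigma(G)-1+o(1))\binom{n}{r-1}+\ex(n,K_r,G).\]
\end{thm}

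In this range, which includes every bipartite graph for every $r\ge4$, the crosscut bound is therefore sharp if $\ex(n,K_r,G)=o(n^{r-1})$. If $\ex(n,K_r,G)/n^{r-1}\to\infty$, then the other lower bound is sharp. Here are some explicit consequences.

\begin{cor}\label{explicit}
Let $r\ge4$. Equality holds in (\ref{cross}) in each of the following cases.

\textbf{(i)} $G$ is bipartite, the degrees in one part are at most $d$, and $2\le d\le\binom{r-1}{2}$.

\textbf{(ii)} $G=K_{d,t}$ with $d\le t$ and $d<\binom r2$.

\textbf{(iii)} $G$ has maximum degree $\Delta$ and $r\ge r_0(\Delta)$, where $r_0(\Delta)$ depends only on $\Delta$.

\textbf{(iv)} $G$ has treewidth at most $r-1$ and chromatic number at most $r-2$.
\end{cor}

The bounds on $d$ are close to best possible. If $d>\binom r2$ and $t>(d-1)!$, then $\ex(n,K_r,K_{d,t})$ has larger order of magnitude than $n^{r-1}$, see Proposition \ref{alsh}. Our next theorem shows that the assumption of Theorem \ref{main} cannot be weakened.

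\begin{thm}\label{counter}
For every $r\ge3$ and every $C$ there is a graph $G$ with $\chi(G)=r-1$ and treewidth at most $r-1$, such that $\ex(n,K_r,G)=o(n^{r-1})$, but $\ex_r(n,G^+)\ge C\sigma(G)\binom{n}{r-1}$ if $n$ is large enough.
\end{thm}

For $r=3$ our graph is a 4-cycle with trees attached to it. Thus Theorem \ref{forest} does not extend to graphs of treewidth two, or even to bipartite graphs with one cycle.

The hypergraphs behind Theorem \ref{counter} are built from pairs of twins, and we show that this is the only new phenomenon. In Section 3 we define a family of constructions that combine twins with a bounded number of central vertices. We denote by $\pi_r(G)$ the supremum of the densities of the $G^+$-free ones. For $r>\chi(G)$, let $\sigma_r(G)$ be the minimum of $|I|+|E(G-I)|$ over the independent sets $I$ with the following property: $G$ has a proper coloring with $r-1$ colors in which some color does not appear on $I$.

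\begin{thm}\label{general} Let $r>\chi(G)$. Then we have

\textbf{(i)} $(\pi_r(G)-o(1))\binom{n}{r-1}\le\ex_r(n,G^+)\le(\pi_r(G)+o(1))\binom{n}{r-1}+\ex(n,K_r,G)$,

\textbf{(ii)} $\sigma(G)-1\le\pi_r(G)\le\sigma_r(G)-1$.
\end{thm}

If $r\ge\chi(G)+2$, then we can leave a color unused, so $\sigma_r(G)=\sigma(G)$. Hence Theorem \ref{general} contains Theorem \ref{main}. It also shows that $\ex_r(n,G^+)/\binom{n}{r-1}$ converges whenever $r>\chi(G)$ and $\ex(n,K_r,G)=o(n^{r-1})$.

Kostochka, Mubayi and Verstra\"ete \cite{kmv3} proved that $\ex_3(n,G^+)=O(n^2)$ if $\ex(n,G)=o(n^\varphi)$, where $\varphi$ is the golden ratio. Their main example is the 3-dimensional cube $Q$. We find the constant for many of these graphs.

\begin{cor}\label{cube}
Let $G$ be a bipartite graph with a matching that covers one of its parts $Y$. If $\ex(n,G)=O(n^{1+\theta})$ with $0<\theta<\varphi-1$, then $\ex_3(n,G^+)=(|Y|-1+o(1))\binom n2$. Moreover, $\ex_r(n,Q^+)=(3+o(1))\binom{n}{r-1}$ for every $r\ge3$.
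\end{cor}

Our method is the one that Gerbner \cite{gerb1} used for Berge copies of books and fans. He separates heavy and light pairs, and bounds the hyperedges with many heavy pairs by a generalized Tur\'an number. The other hyperedges look like unions of classes of twins, and each is charged to all of its light pairs. For expansions we need heavy $(r-1)$-sets as well as heavy pairs. We also have to allow a bounded number of vertices of very large degree, and this is where the crosscut appears.

Section 2 collects the tools and the bounds on the number of cliques. In Section 3 we give the constructions and prove the results stated above. Section 4 has some further examples and the cases that remain open.

\section{Preliminaries}

The following form of a theorem of Erd\H os \cite{erd} is obtained by applying Jensen's inequality once in each coordinate.

\begin{lemma}\label{box}
Let $\cB\subseteq V_1\times\dots\times V_k$ with $|\cB|\ge\varepsilon|V_1|\cdots|V_k|$. Pick $s$ elements from each $V_i$, uniformly and independently. With probability at least $\varepsilon^{s^k}$, all the $s^k$ tuples formed by these elements are in $\cB$.
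\end{lemma}

We use the hypergraph removal lemma \cite{gow,nrs,rs} in its partite form, see \cite{tao}.

\begin{lemma}\label{removal}
For every $k$-uniform hypergraph $T$ on $\{1,\dots,N\}$ and every $\varepsilon>0$ there is a $\delta>0$ with the following property. Let $\cA$ be a $k$-uniform hypergraph with vertex classes $X_1,\dots,X_N$, each of size at most $n$. If $\cA$ has at most $\delta n^N$ copies of $T$ with $i$ mapped into $X_i$ for every $i$, then all these copies can be destroyed by deleting at most $\varepsilon n^k$ hyperedges.
\end{lemma}

If $G$ is bipartite and the degrees in one part are at most $d$, then $\ex(n,G)=O(n^{2-1/d})$ \cite{fur91,aks}. For the cube we have $\ex(n,Q)=O(n^{8/5})$ \cite{es}. We also need the following.

\begin{proposition}[Alon, Shikhelman \cite{as}]\label{alsh}
If $t\ge d\ge r-1$, then $\ex(n,K_r,K_{d,t})=O(n^{r-\binom r2/d})$. This order of magnitude is attained if $d\ge2r-2$ and $t>(d-1)!$.
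\end{proposition}

The next proposition uses standard arguments. Part \textbf{(ii)} extends the golden ratio bound of \cite{kmv3} to larger cliques, and \textbf{(iii)} is the dependent random choice argument of \cite{kr,cfs}.

\begin{proposition}\label{few}
We have $\ex(n,K_r,G)=o(n^{r-1})$ in each of the following cases.

\textbf{(i)} Both the treewidth and the chromatic number of $G$ are at most $r-1$.

\textbf{(ii)} $\ex(n,G)=O(n^{1+\theta})$, where $0<\theta<1$ and $\theta+\theta^2+\dots+\theta^{r-1}<r-2$.

\textbf{(iii)} $G$ has maximum degree $\Delta$ and $r>k(k\Delta)^{k-1}$, where $k=\Delta+1$.
\end{proposition}

\begin{proof}
Let $J$ be an $n$-vertex $G$-free graph.

\textbf{(i)} By Lemma \ref{box}, $J$ has $o(n^{r-1})$ copies of $K_{r-1}$, as otherwise it contains a large complete $(r-1)$-partite graph. Consider the family of $r$-cliques of $J$. As long as some $(r-1)$-set is in at least one but fewer than $|V(G)|$ members, discard these members. Altogether we discard $o(n^{r-1})$ cliques. If some cliques remain, then we can use them to embed greedily any $(r-1)$-tree on $\max\{r,|V(G)|\}$ vertices. One such $(r-1)$-tree contains $G$, so no clique remains.

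\textbf{(ii)} Let $d_1\ge\dots\ge d_n$ be the degrees in $J$, and let $B$ consist of the first $i$ vertices. Cover $V(J)$ by at most $2n/i$ sets of size at most $i$. Every edge that meets $B$ lies in the union of $B$ and one of these sets. Hence $id_i\le(4n/i)\ex(2i,G)$, which gives $d_i=O(ni^{\theta-1})$.

Let $\beta_j=1+\theta+\dots+\theta^{j-1}$. We show by induction that $\ex(n,K_j,G)=O(n^{\beta_j})$, the case $j=1$ being trivial. Neighborhoods in $J$ are $G$-free and $(1-\theta)\beta_j=1-\theta^j$. Thus the number of copies of $K_{j+1}$ in $J$ is
\[O\Big(\sum_i d_i^{\beta_j}\Big)=O\Big(n^{\beta_j}\sum_{i\le n}i^{\theta^j-1}\Big)=O(n^{\beta_{j+1}}).\]
By assumption, $\beta_r<r-1$.

\textbf{(iii)} Let $m=k\Delta$, $1\le j\le k$ and $0<\rho<m^{1-j}$. Fix a $j$-partite $j$-uniform hypergraph $F$ of maximum degree at most $\Delta$. We claim that for large $n$, every $j$-partite $j$-uniform hypergraph with parts of size $n$ and $\Omega(n^{j-\rho})$ hyperedges contains $F$, with the $i$th part mapped into the $i$th part.

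This is clear for $j=1$. For $j>1$, pick $m$ independent random vertices of the last part and consider their common link. By convexity, its expected size is $\Omega(n^{j-1-m\rho})$. Call a set of at most $\Delta$ of its hyperedges bad if fewer than $|V(F)|$ vertices of the last part extend all of them. The expected number of bad sets is $O(n^{(j-1)\Delta-m})=o(1)$. After deleting a member of each bad set, for some choice we are left with $\Omega(n^{j-1-m\rho})$ hyperedges. By induction, we can embed there the hypergraph obtained by removing the last part of $F$ from each hyperedge. Then we add the vertices of the last part greedily, which proves the claim.

If $J$ has $\Omega(n^{r-1})$ copies of $K_r$, then by the Kruskal--Katona theorem it has $\Omega(n^{k-k/r})$ copies of $K_k$. A constant fraction of them form a $k$-partite hypergraph. Color $G$ properly with $k$ colors, and extend each edge by new vertices to a set with one vertex of each color. Applying the claim to this hypergraph with $\rho=k/r$, we find $G$ in $J$, a contradiction.
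\end{proof}

From now on we assume $r>\chi(G)$ and let $s=|V(G^+)|$. Given disjoint sets $U_1,\dots,U_{r-1}$ of size $s$, a \textit{transversal} is a set consisting of one vertex from each. We \textit{place} $G$ in these sets as follows. We take a proper coloring of $G$ with colors $1,\dots,r-1$ and map the vertices of color $i$ injectively into $U_i$. Then we extend each edge $e$ to a transversal $S_e$ by \textit{private} vertices, which are used nowhere else. If the sets $S_e$ can be extended to hyperedges by distinct unused vertices, then we have a copy of $G^+$.

Let $\cH$ be an $r$-uniform hypergraph. A set $T$ of size 2 or $r-1$ is \textit{heavy} if there are $s$ hyperedges such that the intersection of any two of them is exactly $T$. Otherwise $T$ is \textit{light}. In particular, an $(r-1)$-set is heavy if and only if it is in at least $s$ hyperedges.

\begin{proposition}\label{heavy} Let $\cH$ be $G^+$-free.

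\textbf{(i)} The graph of heavy pairs is $G$-free.

\textbf{(ii)} There are no disjoint sets $U_1,\dots,U_{r-1}$ of size $s$ with all transversals heavy.
\end{proposition}

\begin{proof}
Otherwise take a copy of $G$ formed by heavy pairs, or place $G$ in $U_1,\dots,U_{r-1}$. Extend its edges, or the sets $S_e$, to hyperedges one at a time. Before each step fewer than $s$ vertices have been used, so one of the $s$ disjoint extensions avoids them. We obtain $G^+$.
\end{proof}

\section{Proofs}

We first describe the constructions. A \textit{pattern} $\cP$ consists of disjoint finite sets $W$ and $V\neq\emptyset$, together with a family of $r$-subsets of $W\cup V$, called hyperedges. Each hyperedge has at most one vertex in $W$. In each hyperedge that avoids $W$, one pair of vertices is \textit{marked}. We write $|\cP|$ for the number of hyperedges.

\textbf{Construction 1} is the \textit{$m$-fold blow-up} of $\cP$. Its vertex set is $W\cup(V\times\{1,\dots,m\})$. To obtain its hyperedges, we take a hyperedge of $\cP$ and give an index from $\{1,\dots,m\}$ to each of its vertices in $V$. We do this in every way in which the two vertices of the marked pair, if there is one, get the same index. The blow-up has $|\cP|m^{r-1}$ hyperedges on $|W|+|V|m$ vertices. Accordingly, the \textit{density} of $\cP$ is $(r-1)!|\cP|/|V|^{r-1}$. We call $\cP$ \textit{admissible} if all of its blow-ups are $G^+$-free, and we let $\pi_r(G)$ be the supremum of the densities of admissible patterns.

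Taking $m=\lfloor(n-|W|)/|V|\rfloor$ gives the lower bound in \textbf{(i)} of Theorem \ref{general}, once we know that $\pi_r(G)$ is finite. If $|W|=\sigma(G)-1$ and we take all the $r$-sets with exactly one vertex in $W$, then the pattern is admissible. Its density tends to $\sigma(G)-1$ as $|V|$ grows, which gives the lower bound in \textbf{(ii)}.

For \textbf{Construction 2}, let $\Gamma$ be a $D$-regular $C_4$-free graph on a set $U$, for instance the incidence graph of a projective plane. Let $V_1,\dots,V_{r-2}$ be further disjoint sets of size $|U|$, and let $W=\emptyset$. A hyperedge consists of an edge of $\Gamma$, which is the marked pair, and one vertex from each $V_i$. This pattern has density $D(r-1)!/(2(r-1)^{r-1})$. If $r=3$ and $\Gamma$ is a matching, then its blow-ups are the twin constructions of \cite{gyori,gerb1}.

\begin{proof}[Proof of Theorem \ref{counter}]
We define graphs $F_j$ with some \textit{special} vertices. Let $F_2$ be a single special vertex. For $j\ge3$, take a 4-cycle and four disjoint copies of $F_{j-1}$, and join the $i$th vertex of the cycle to every vertex of the $i$th copy. The special vertices of $F_j$ are those of the four copies. By induction, the special vertices form an independent set, $\chi(F_j)=j-1$, and $F_j$ has treewidth at most $j-1$.

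We claim that $V(F_j)$ cannot be partitioned into $j-2$ independent sets and one more set that contains neither a special vertex nor a 4-cycle. This is clear for $j=2$. For $j\ge3$, some vertex of the new 4-cycle would be in one of the independent sets. The copy of $F_{j-1}$ joined to it avoids that set, contradicting the induction hypothesis.

Let $G$ be obtained from $F_r$ by attaching $D+1$ pendant edges to each special vertex. Then $\chi(G)=r-1$ and $G$ has treewidth at most $r-1$, so $\ex(n,K_r,G)=o(n^{r-1})$ by Proposition \ref{few}. Choosing $I$ to be the set of special vertices shows that $\sigma(G)\le|V(F_r)|+|E(F_r)|$, which does not depend on $D$.

Assume that a blow-up of Construction 2 contains $G^+$. The copies of $U$ carry disjoint copies of $\Gamma$, and every hyperedge through one of their vertices $u$ contains one of the $D$ neighbors of $u$. A special vertex is in $D+1$ hyperedges of $G^+$ that are otherwise disjoint, so it is not mapped to a copy of $U$. The vertices of $F_r$ mapped to the copies of $U$ span no 4-cycle. Those mapped to the copies of $V_i$ form an independent set for each $i$. This contradicts the claim, so the pattern is admissible. It remains to choose $D$ large enough.
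\end{proof}

We turn to the upper bounds, and begin with patterns. As in \cite{gerb1}, the point is that a hyperedge containing a pair of twins can be charged to two of its subsets.

\begin{proposition}\label{weight}
Every admissible pattern has density at most $\sigma_r(G)-1$.
\end{proposition}

\begin{proof}
Let $S=\{u_1,\dots,u_{r-1}\}\subseteq V$. Let $A$ be the set of vertices $a\in W$ such that $S\cup\{a\}$ is a hyperedge. Let $p_i$ be the number of vertices $u'$ such that $S\cup\{u'\}$ is a hyperedge with marked pair $\{u_i,u'\}$. The \textit{weight} of $S$ is $|A|+\frac12\sum_ip_i$. The weights of the $(r-1)$-subsets of $V$ add up to $|\cP|$, so it is enough to show that each weight is at most $\sigma_r(G)-1$.

Assume that $S$ has larger weight, and order it so that $p_1\ge p_2\ge\dots\ge p_{r-1}$. In a large blow-up let $U_i=\{u_i\}\times L_i$, where $L_1,\dots,L_{r-1}$ are disjoint sets of $s$ indices. The \textit{twins} of $(u_i,\ell)\in U_i$ are the vertices $(u',\ell)$, where $u'$ is counted by $p_i$. All these twins are distinct and lie outside $U_1\cup\dots\cup U_{r-1}$. Every transversal forms a hyperedge with each vertex of $A$, and with each twin of each of its own vertices.

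Take a set $I$ and a coloring as in the definition of $\sigma_r(G)$, with color 1 missing from $I$. Use this coloring to place $G$ in $U_1,\dots,U_{r-1}$. If $r\ge4$ and $p_3\ge1$, then every $S_e$ has a private vertex in $U_1\cup U_2\cup U_3$. Adding a twin of that vertex to each $S_e$, we obtain $G^+$, a contradiction.

Otherwise $p_1\ge\frac12\sum_ip_i$, hence $|A|+p_1\ge\sigma_r(G)$. Thus we can give distinct labels from $A\cup\{1,\dots,p_1\}$ to the vertices of $I$ and the edges of $G-I$. Each remaining edge of $G$ has exactly one endpoint in $I$, and it inherits the label of that endpoint. We obtain a hyperedge for each edge $e$ as follows.

\begin{itemize}
\item If $e$ is an edge of $G-I$ with label $a\in A$, we add $a$ to $S_e$.
\item If $e$ has an endpoint $x\in I$ with label $a\in A$, we let $a$ play the role of $x$. In $S_e$ we replace $x$ by a new private vertex of the same set $U_i$, and then we add $a$. There are enough new vertices, since $s\ge|V(G)|+|E(G)|$.
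\item If the label of $e$ is a number $q$, we add to $S_e$ the $q$th twin of its vertex in $U_1$.
\end{itemize}

Suppose that two distinct edges $e$ and $e'$ receive the same twin. They have the same label, so they share an endpoint in $I$. Also, $S_e$ and $S_{e'}$ have the same vertex in $U_1$. That vertex is not private, so it is a common endpoint of color 1, and it is not in $I$. Thus $e=e'$, which is impossible. We have found $G^+$, a contradiction.
\end{proof}

Next we show that, apart from the cliques formed by heavy pairs, a $G^+$-free hypergraph is close to a pattern. The first step of the proof already gives Theorem \ref{order}. The second step is modeled on the use of rainbow colorings in \cite{kmv1,kmv2}.

\begin{proposition}\label{structure}
For every $\varepsilon>0$ there is an $M$ such that the following holds for large $n$. If $\cH$ is an $n$-vertex $G^+$-free $r$-uniform hypergraph, then there are a set $W$ of at most $M$ vertices and a graph $\Gamma$ on $V(\cH)\setminus W$ of maximum degree at most $M$, such that all but at most $\ex(n,K_r,G)+\varepsilon n^{r-1}$ hyperedges meet $W$ or contain an edge of $\Gamma$.
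\end{proposition}

\begin{proof}
We use the constants
\[c=rs,\qquad \beta=\Big(\frac{\varepsilon}{3c}\Big)^{s^{r-1}},\qquad \delta=\frac{\beta}{2s^4},\qquad \gamma=\frac{\varepsilon\delta}{6c},\qquad M=\Big\lceil\max\Big\{c^2\gamma^{-s^{r-1}},\frac{s}{\gamma}\Big\}\Big\rceil.\]

By \textbf{(i)} of Proposition \ref{heavy}, at most $\ex(n,K_r,G)$ hyperedges contain only heavy pairs. For each light pair $\{u,v\}$, take a maximal family of hyperedges that contain $u$ and $v$ and are otherwise disjoint. Let $C(u,v)=C(v,u)$ be the set of their vertices other than $u$ and $v$. Then $|C(u,v)|\le c$, and every hyperedge containing $u$ and $v$ meets $C(u,v)$. List the elements of this set as $w_1(u,v),w_2(u,v),\dots$. For heavy pairs let $C(u,v)=\emptyset$.

We write $u\to w$ if $w\in C(u,v)$ for at least $\delta n$ vertices $v$. The pair $\{u,w\}$ is \textit{popular} if $u\to w$ or $w\to u$. For each $u$ there are at most $c/\delta$ vertices $w$ with $u\to w$, so there are at most $cn/\delta$ popular pairs.

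\smallskip

Let $\cH_1$ consist of the hyperedges that contain a light pair but no popular pair. We claim that $|\cH_1|\le\varepsilon n^{r-1}/3$. Assume not. Then for some $i\le c$, at least $\varepsilon n^{r-1}/(3c)$ tuples $(u,v,z_3,\dots,z_{r-1})$ have the property that
\[\{u,v,w_i(u,v),z_3,\dots,z_{r-1}\}\in\cH_1.\]
Let $\cB$ be the set of these tuples, and write $w=w_i$. Call $(u,v)$ \textit{relevant} if it is the beginning of a tuple in $\cB$. For such a pair, neither $\{u,w(u,v)\}$ nor $\{v,w(u,v)\}$ is popular. Consequently, for any $u$ and $x$, fewer than $\delta n$ relevant pairs $(u,v)$ satisfy $w(u,v)=x$. The same holds if we fix $v$ and $x$ instead.

Pick $s$ independent random vertices for each of the $r-1$ coordinates, and denote these lists by $U_1,\dots,U_{r-1}$. By Lemma \ref{box}, with probability at least $\beta$ all the tuples in $U_1\times\dots\times U_{r-1}$ are in $\cB$. Consider two different positions in $U_1\times U_2$. One of the two random vertices at the first position does not occur at the second. Revealing that vertex last, we see that with probability at most $\delta$ the two pairs are relevant and have the same value of $w$. Furthermore, with probability $O(1/n)$ two of the random vertices coincide, or the value of $w$ on a relevant pair in $U_1\times U_2$ is one of the random vertices.

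Since $s^4\delta+O(1/n)<\beta$, we obtain disjoint $s$-sets $U_1,\dots,U_{r-1}$ such that all their tuples are in $\cB$, and the $s^2$ vertices $w(u,v)$ with $u\in U_1$, $v\in U_2$ are distinct and lie outside these sets. Place $G$ in $U_1,\dots,U_{r-1}$. Any two of the sets $S_e$ share at most one vertex, so they contain different pairs $(u,v)\in U_1\times U_2$. Adding the corresponding vertices $w(u,v)$ gives $G^+$. This contradiction proves the claim.

\smallskip

Let $W$ be the set of vertices that are in at least $\gamma n^{r-2}$ heavy $(r-1)$-sets. If $W\ne\emptyset$, then the tuples that form heavy sets have density at least $\gamma$ in $W\times V(\cH)^{r-2}$. Apply Lemma \ref{box} to them. The probability that two of the random vertices coincide is at most $c^2/|W|$. By \textbf{(ii)} of Proposition \ref{heavy}, we must have $\gamma^{s^{r-1}}\le c^2/|W|$, so $|W|\le M$.

Let $L$ be the set of vertices that are in more than $M$ popular pairs. Then $|L|\le2cn/(\delta M)$. Let $\Gamma$ consist of the popular pairs that avoid $W\cup L$. It is left to count the hyperedges $h$ that avoid $W$ and contain a popular pair $\{u,w\}$ with $w\in L$.

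If $h\setminus\{u\}$ is heavy, then $h$ is determined by the ordered pair $(u,w)$ and a heavy $(r-1)$-set containing $w$. As $w\notin W$, there are at most $(2cn/\delta)\gamma n^{r-2}=\varepsilon n^{r-1}/3$ such hyperedges. If $h\setminus\{u\}$ is light, then we can choose $h\setminus\{u\}$ in at most $|L|n^{r-2}$ ways, and then $u$ in fewer than $s$ ways. This gives at most $2csn^{r-1}/(\delta M)\le\varepsilon n^{r-1}/3$ hyperedges, completing the proof.
\end{proof}

The hyperedges that meet $W$ once, and those that avoid $W$ and contain an edge of $\Gamma$, form a pattern. Its blow-ups may contain $G^+$ even though $\cH$ does not. We correct this with the removal lemma.

\begin{proposition}\label{clean}
Fix $M\ge1$, and let $\cH$, $W$ and $\Gamma$ be as in Proposition \ref{structure}. All but $o(n^{r-1})$ of the hyperedges that meet $W$ or contain an edge of $\Gamma$ form an admissible pattern with $V=V(\cH)\setminus W$.
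\end{proposition}

\begin{proof}
Discard the $O(n^{r-2})$ hyperedges with at least two vertices in $W$. In each hyperedge that avoids $W$ and contains an edge of $\Gamma$, mark one such edge. The \textit{slots} of a hyperedge are its marked pair, if there is one, and its other vertices outside $W$. Each hyperedge has $r-1$ slots. Discard the hyperedges that have two slots at distance at most $s$ in $\Gamma$. There are $O(n^{r-2})$ of these, since $\Gamma$ has bounded degree. Let $\cP_0$ be the resulting pattern.

A \textit{shape} is the following data on $G^+$. We choose a set of vertices that meets each hyperedge at most once, and we map it injectively into $W$. In each hyperedge that avoids this set, we mark a pair. The marked pairs form a graph on the vertices not mapped into $W$, and we call its components \textit{pieces}. We require that the $r-1$ slots of each hyperedge of $G^+$, defined as above, lie in $r-1$ different pieces. The number of shapes is bounded by a constant.

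An \textit{embedding} of a piece is an injective map into $V$ that sends marked pairs to edges of $\Gamma$. Pieces are connected, so each has at most $M^sn$ embeddings, and only $O(1)$ of them use any given vertex. A \textit{realization} of a shape in a pattern $\cP\subseteq\cP_0$ is a choice of an embedding for each piece, such that every hyperedge of $G^+$ is mapped onto a hyperedge of $\cP$. Different pieces are allowed to overlap.

Assume that a blow-up of $\cP\subseteq\cP_0$ contains $G^+$. This copy inherits marked pairs from $\cP$. The vertices of a piece all have the same index, so forgetting the indices gives an embedding of each piece. Two slots of a hyperedge are in different pieces, as otherwise their images would be at distance at most $s$ in $\Gamma$. We obtain a realization of a shape in $\cP$. Thus it suffices to destroy all realizations of a given shape by deleting $o(n^{r-1})$ hyperedges from $\cP_0$.

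Number the pieces of the shape by $1,\dots,N$, and let $X_i$ be the set of embeddings of the $i$th piece. For a hyperedge $h$ of $G^+$, let $f(h)$ be the set of the $r-1$ pieces that it meets. The sets $f(h)$ form an $(r-1)$-uniform hypergraph $T$. We define an $(r-1)$-uniform hypergraph $\cA$ with classes $X_1,\dots,X_N$. For $f\in T$, a choice of embeddings of the pieces in $f$ is a hyperedge of $\cA$ if it maps every $h$ with $f(h)=f$ onto a hyperedge of $\cP_0$. We call one of these hyperedges of $\cP_0$ its \textit{witness}.

The realizations in $\cP_0$ are exactly the copies of $T$ in $\cA$ with $i$ mapped into $X_i$ for every $i$. In each realization two pieces overlap, since $\cH$ is $G^+$-free. Hence there are $O(n^{N-1})$ such copies. By Lemma \ref{removal}, some $o(n^{r-1})$ hyperedges of $\cA$ meet all of them. Deleting their witnesses from $\cP_0$ destroys every realization of the shape.
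\end{proof}

\begin{proof}[Proof of Theorems \ref{general} and \ref{main}]
Proposition \ref{weight} gives the upper bound in \textbf{(ii)}, and the lower bounds were obtained from Construction 1. Let $\varepsilon>0$, and let $\cH$ be an $n$-vertex $G^+$-free $r$-uniform hypergraph. By Propositions \ref{structure} and \ref{clean}, there is an admissible pattern $\cP$ with $|V|\le n$ such that
\[|\cH|\le|\cP|+\ex(n,K_r,G)+\varepsilon n^{r-1}+o(n^{r-1}).\]
We have $|\cP|\le\pi_r(G)n^{r-1}/(r-1)!$ by the definition of $\pi_r(G)$. As $\varepsilon$ is arbitrary, \textbf{(i)} follows. Theorem \ref{main} is the case $r\ge\chi(G)+2$, where $\sigma_r(G)=\sigma(G)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{explicit}]
We take $r_0(\Delta)=k(k\Delta)^{k-1}+1$ with $k=\Delta+1$. Then $r\ge\chi(G)+2$ in all four cases, so by Theorem \ref{main} it is enough to show that $\ex(n,K_r,G)=o(n^{r-1})$. For \textbf{(iii)} and \textbf{(iv)}, this is in Proposition \ref{few}. For \textbf{(ii)} we use Proposition \ref{alsh}, after enlarging the parts of $G$ to size at least $r-1$ if necessary.

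For \textbf{(i)}, let $\theta=1-1/d$. Then $\theta^i<(1+1/d)^{-i}\le d/(d+i)$ for $i\ge1$, hence
\[\sum_{i=1}^{r-1}(1-\theta^i)>\sum_{i=1}^{r-1}\frac{i}{d+r-1}=\frac{\binom r2}{d+r-1}\ge1.\]
Therefore \textbf{(ii)} of Proposition \ref{few} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cube}]
For any independent set $I$, each edge of the matching either meets $I$ or is an edge of $G-I$. Thus $\sigma(G)\ge|Y|$. Choosing $I=Y$ shows that $\sigma_3(G)\le|Y|$. We have $\theta+\theta^2<1$, so $\ex(n,K_3,G)=o(n^2)$ by Proposition \ref{few}. The first statement now follows from Theorem \ref{general}.

The cube has a perfect matching, so $\sigma(Q)=4$. For $r=3$ we apply the first statement with $\theta=3/5$. For $r\ge4$ we apply \textbf{(i)} of Corollary \ref{explicit} with $d=3$.
\end{proof}

\section{Concluding remarks}

Theorem \ref{general} gives the asymptotics for many other graphs with $r=\chi(G)+1$. Let $B_t$ be the book of $t$ triangles sharing an edge, and let $W_{2k}$ be the wheel with $2k$ spokes. We have $\sigma(B_t)=t+1$, attained by an endpoint of the common edge, and $\sigma(W_{2k})=2k$, attained by every second vertex of the rim. Both sets are color classes of proper 3-colorings, and both graphs have treewidth at most 3. Together with Proposition \ref{few}, this gives for every $r\ge4$
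\[\ex_r(n,B_t^+)=(t+o(1))\binom{n}{r-1}\qquad\text{and}\qquad\ex_r(n,W_{2k}^+)=(2k-1+o(1))\binom{n}{r-1}.\]

\smallskip

Our results do not cover $r=\chi(G)$, where \textbf{(ii)} of Proposition \ref{heavy} is not available. The 3-uniform expansion of the book was recently studied by Cheng, Gerbner and Hama Karim \cite{cgh}, also by means of heavy and light pairs. Goenka \cite{goe} showed that $\ex_3(n,W_4^+)$ is superquadratic, so the second formula above fails for $r=3$ and $k=2$.

\smallskip

For $r>\chi(G)$, two questions remain. First, if $\ex(n,K_r,G)$ has order exactly $n^{r-1}$, then our upper bound may exceed the larger of the lower bounds by a factor of up to $2+o(1)$. Second, for $r=\chi(G)+1$ and $\sigma_r(G)>\sigma(G)$, we have described $\pi_r(G)$ only as a supremum. We do not know whether it can be computed from $G$.

\smallskip

Finally, Corollary \ref{explicit} shows that the crosscut bound is sharp for every graph of treewidth at most $r-3$, as was known from \cite{fj2}, and Theorem \ref{counter} shows that it can fail for treewidth $r-1$. It would be interesting to decide whether it is always sharp for treewidth $r-2$. For $r=3$ this is Theorem \ref{forest}.

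\end{document}
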